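\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\rato}{\dashrightarrow}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of transverse finiteness]{A short proof of transverse
finiteness for transversely projective foliations}
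\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo Bianco, Pereira, Rousseau and Touzet proved that the rational endomorphisms
of a transversely projective foliation have finite transverse action, unless
the foliation is virtually transversely additive. We give a short proof. Like
theirs, it starts from the structure theorem of Loray, Pereira and Touzet.
From there on it needs only classical tools.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a new proof of the main theorem of \cite{LPRT} on rational
self-maps that preserve a codimension one foliation.

\subsection{Earlier works}
Foliated projective surfaces with infinitely many rational symmetries are well
understood. Following work of Brunella \cite{Bru}, Cantat and Favre \cite{CF}
treated birational maps, and Favre and Pereira \cite{FP} treated maps of higher
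degree. In each case the foliation is given, on a finite cover, by a closed
rational $1$-form.

In arbitrary dimension, Lo Bianco, Rousseau and Touzet \cite{LRT} reached the
same conclusion for transversely projective foliations on manifolds of
non-negative Kodaira dimension, assuming that the pseudo-automorphisms have
infinite transverse action. Together with Pereira, they then removed the
restrictions on the manifold and on the maps \cite{LPRT}.

\subsection{Transversely projective foliations}
Here is their theorem. The terminology is recalled in Section~\ref{S:fol}.

\begin{THM}[\cite{LPRT}]\label{THM:A}
A transversely projective codimension one foliation $\F$ on a projective
manifold $X$ is virtually transversely additive whenever $\End(X,\F)$ has
infinite transverse action.
\end{THM}

We prove it in the following form.

\begin{THM}\label{THM:B}
Suppose that $\F$ is transversely projective and is not virtually transversely
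additive. Then there is a dominant rational map $p\colon X\rato Z$, whose
general fibers are irreducible and tangent to $\F$, such that the set
$\{p\circ f : f\in\End(X,\F)\}$ is finite.
\end{THM}

\subsection{Counting maps to the base}
We use one deep result: the structure theorem of Loray, Pereira and Touzet
\cite{LPT}, which rests on work of Corlette and Simpson \cite{CS} and is
recalled as Theorem~\ref{T:structure}. It says nothing about self-maps, and the
proof in \cite{LPRT} begins with it too. It presents $\F$ as the pull-back of a
Riccati foliation $\Rc$ under a rational map
$(\psi,s)\colon X\rato B\times\Pj^1$, where $B$ is a curve or an open subset of
a polydisk Shimura modular orbifold.

For a Shimura base, the authors of \cite{LPRT} go on to develop a theory of
singular transversely hyperbolic foliations. They obtain a quotient of $X$ that
is of log general type by the theorem of Brunebarbe and Cadorel \cite{BC}, and
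they exclude infinitesimal symmetries on it. Maps that act trivially on this
quotient require a separate study of orbit closures, based on \cite{BGR}. When
the base is a curve, they appeal to the classifications in \cite{CF,FP}.

None of these steps is needed here. For $f\in\End(X,\F)$, the map
$\chi=\psi\circ f$ solves the equation
\begin{equation}\label{E:main}
    \chi^*\Rc\cong\psi^*\Rc ,
\end{equation}
and $\chi$ determines $s\circ f$. So it is enough to show that \eqref{E:main}
has finitely many solutions $\chi\colon X\rato B$. For a Shimura base, the
Jordan--Zassenhaus theorem leaves finitely many choices for the action of
$\chi$ on fundamental groups, and the maximum principle shows that this action
determines $\chi$. For a curve, we compare the singularities of the two sides
of \eqref{E:main}.

Several ingredients are borrowed. The uniqueness of the projective structure in
Lemma~\ref{L:unique} is well known; see \cite[Lemma 2.20]{CLLPT}. For curves,
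Lemma~\ref{L:rigid} is \cite[Theorem 5.10]{LPRT}, and the idea of using it in
this problem is due to that paper. It is proved there by compactifying a flat
bundle and estimating self-intersections of sections. We use instead the
subharmonicity of the distance between two maps, a standard device for harmonic
maps \cite{SY}; compare also \cite{BN}. Counting invariant lattices in order to
count maps to a Shimura variety is in the tradition of Faltings \cite{Fal} and
Deligne \cite{Del}. Inequality \eqref{E:RH} is familiar from the study of
rational maps of the sphere \cite{DH}. Finally, linear systems on $\Pj^1$ that
are invariant under a translation, a dilation or a power map were described, in
every rank, by Sch\"afke and Singer \cite{SS}. All that we need of this
material is proved below.

\subsection{Structure of the paper}
Section~\ref{S:fol} contains the definitions and the uniqueness lemma.
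Sections~\ref{S:curve} and~\ref{S:shimura}, which are independent of each
other, treat equation \eqref{E:main} for the two kinds of base.
Section~\ref{S:proof} deduces the theorems.

\section{Transversely projective foliations}\label{S:fol}

\subsection{Foliations and their symmetries}
Varieties are complex and irreducible. A codimension one foliation $\F$ on a
projective manifold $X$ is given by a rational $1$-form $\omega\neq0$ with
$\omega\wedge d\omega=0$, taken up to multiplication by rational functions. It
is \emph{virtually transversely additive} if $a\omega$ is closed for some
non-zero $a$ in a finite extension of $\C(X)$.

We write $\End(X,\F)$ for the monoid of dominant rational maps
$f\colon X\rato X$ with $f^*\F=\F$. Call $f$ and $f'$ equivalent if $f(x)$ and
$f'(x)$ lie on the same leaf for general $x\in X$. The \emph{transverse action}
of $\End(X,\F)$ is \emph{finite} if there are finitely many equivalence
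classes.

\subsection{Riccati foliations}
A \emph{Riccati foliation} $\Rc$ over a quasi-projective manifold $B$ is a
foliation on $B\times\Pj^1$ given by a form
\[
    \Omega=dz+\omega_0+z\,\omega_1+z^2\omega_2 ,
\]
where the $\omega_i$ are rational $1$-forms on $B$. The integrability of
$\Omega$ amounts to
\begin{equation}\label{E:flat}
    d\omega_0=\omega_0\wedge\omega_1,\qquad
    d\omega_1=2\,\omega_0\wedge\omega_2,\qquad
    d\omega_2=\omega_1\wedge\omega_2 .
\end{equation}
Equivalently, $\Rc$ is the projectivization of a unique flat traceless linear
system of rank two. Away from its poles it has a monodromy representation with
values in $\PGL_2(\C)$. If the image of a rational map $\psi\colon X\rato B$ is
not contained in the polar set, the forms $\psi^*\omega_i$ define a Riccati
foliation $\psi^*\Rc$ over $X$.

An \emph{isomorphism} between two Riccati foliations over $B$ is an element of
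$\PGL_2(\C(B))$, acting on $z$, that carries one to the other. We call $\Rc$
\emph{asymmetric} if the identity is its only automorphism, even when
coefficients in a finite extension of $\C(B)$ are allowed.

Let $\Rc$ be a Riccati foliation over $X$, and let $s\colon X\rato\Pj^1$ be a
rational map whose graph is not tangent to $\Rc$. We say that the pair
$(\Rc,s)$ \emph{defines} the foliation on $X$ obtained by substituting $z=s$.
The foliations that arise in this way are the \emph{transversely projective}
ones. This is the usual definition by a flat meromorphic connection and a
section, written in a rational trivialization.

\subsection{Uniqueness of the projective structure}

\begin{lemma}\label{L:unique}
Suppose that $(\Rc,s)$ defines a foliation $\F$ which is not virtually
transversely additive.
\begin{enumerate}
    \item The Riccati foliation $\Rc$ is asymmetric.
    \item If $(\Rc',s')$ also defines $\F$, then some isomorphism from $\Rc$ to
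    $\Rc'$ carries $s$ to $s'$.
\end{enumerate}
In particular, if $(\Rc,s')$ also defines $\F$, then $s'=s$.
\end{lemma}

\begin{proof}
(1) Let $T\neq1$ be an automorphism. After a finite extension of $\C(X)$ and a
change of the coordinate $z$, either $T(z)=z+1$, or $T(z)=\lambda z$ for a
function $\lambda\neq0,1$. In the first case $T^*\Omega=\Omega$, which forces
$\omega_1=\omega_2=0$. In the second case $T^*\Omega=\lambda\Omega$, which
forces $\omega_0=\omega_2=0$. By \eqref{E:flat}, the form $\Omega$,
respectively $\Omega/z$, is closed. Its polar sections are tangent to $\Rc$, so
they differ from $s$. Substituting $z=s$ gives a closed form with algebraic
coefficients that defines $\F$, a contradiction.

(2) Move both sections to $z=0$. Then $\omega_0$ and $\omega_0'$ both define
$\F$, and by rescaling $z$ we can make them equal. Now \eqref{E:flat} gives
$\omega_1'-\omega_1=2b\,\omega_0$ for some $b\in\C(X)$. The substitution
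$z\mapsto z/(1+bz)$ fixes $z=0$ and $\omega_0$, and adds $2b\,\omega_0$ to
$\omega_1$. So we may also assume that $\omega_1'=\omega_1$. The second
equation of \eqref{E:flat} then gives $\omega_2'-\omega_2=c\,\omega_0$ with
$c\in\C(X)$, and the third gives
\[
    d(c\,\omega_0)=\omega_1\wedge c\,\omega_0=-c\,d\omega_0 .
\]
If $c\neq0$, this says that $\sqrt c\,\omega_0$ is closed. Hence $c=0$.
\end{proof}

\section{Maps to curves}\label{S:curve}

In this section we treat equation \eqref{E:main} when the base is a curve.

\begin{prop}\label{P:curve}
Let $\Rc$ be an asymmetric Riccati foliation over a smooth projective curve
$C$, and let $\psi\colon X\rato C$ be dominant with irreducible general fiber.
Then only finitely many dominant maps $\chi\colon X\rato C$ satisfy
$\chi^*\Rc\cong\psi^*\Rc$.
\end{prop}

\subsection{Local invariants}\label{SS:local}
We use the classical formal theory of linear differential equations
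\cite[Chapter 3]{vdPS}. At a point $c\in C$ with local coordinate $t$, the
traceless system of $\Rc$ has a formal fundamental matrix
\[
    G\,t^M\diag(e^{q},e^{-q}),\qquad
    G\in\GL_2\bigl(\C((t^{1/2}))\bigr),\quad q\in t^{-1/2}\,\C[t^{-1/2}],
\]
where $M$ is constant and commutes with the last factor. The pair $\pm q$ is
uniquely determined. It is unchanged by gauge transformations whose entries are
Puiseux series, so it depends only on the isomorphism class of $\Rc$. We have
$q=0$ exactly when the solutions have moderate growth at $c$. For the equation
$y''=Q(w)y$, where $Q$ has a pole of order $k\geq1$ at $w=\infty$, the pole of
$q$ at infinity has order $1+k/2$.

Write $q_c$ for $q$, and let $r(c)\in\frac12\Z_{\geq0}$ be the order of its
pole. Let $m(c)\in\{1,2,\dots,\infty\}$ be the order in $\PGL_2(\C)$ of the
monodromy around $c$. The set
\[
    S=\{c\in C : r(c)>0\ \text{ or }\ m(c)>1\}
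\]
is finite.

Let $H$ be the set of non-constant morphisms $h\colon C\to C$ with
$h^*\Rc\cong\Rc$. If $h\in H$ has local degree $e_c$ at $c$, then
\begin{equation}\label{E:local}
    q_{h(c)}\circ h=\pm q_c+O(1),\qquad r(c)=e_c\,r(h(c)),\qquad
    \frac1{m(c)}\leq\frac{e_c}{m(h(c))}.
\end{equation}
The first two relations come from substituting $h$ into the formal solution at
$h(c)$. The third holds because the monodromy around $c$ is conjugate to the
$e_c$-th power of the monodromy around $h(c)$.

\subsection{Self-maps of the base}

\begin{lemma}\label{L:H}
If $\Rc$ is asymmetric, then $H$ is finite.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $C$. Recall that only finitely many automorphisms of
$C$ preserve $S$ when $2g-2+|S|>0$.

\smallskip
\emph{The regular case.} Suppose that $r(c)=0$ for all $c$, and set
\[
    \kappa=2g-2+\sum_{c\in C}\Bigl(1-\frac1{m(c)}\Bigr).
\]
The monodromy factors through the fundamental group of the orbifold $(C,m)$. If
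$\kappa\leq0$, this group is virtually abelian, so the monodromy becomes abelian
on a finite ramified cover of $C$. It then commutes with a non-trivial element
of $\PGL_2(\C)$. This element gives an automorphism of the pulled-back
foliation away from the poles, which is rational by moderate growth. Since
$\Rc$ is asymmetric, we conclude that $\kappa>0$.

If $h\in H$ has degree $d$, the Riemann--Hurwitz formula and \eqref{E:local}
give
\begin{equation}\label{E:RH}
\begin{aligned}
    \kappa&=d(2g-2)+\sum_c\Bigl(e_c-\frac1{m(c)}\Bigr)\\
          &\geq d(2g-2)+\sum_c e_c\Bigl(1-\frac1{m(h(c))}\Bigr)=d\kappa .
\end{aligned}
\end{equation}
So $h$ is an automorphism, and it preserves $S$. As $2g-2+|S|\geq\kappa>0$, the
set $H$ is finite.

\smallskip
\emph{The irregular case.} Suppose that $r(c)>0$ for some $c$. For $h\in H$,
summing the second relation in \eqref{E:local} gives
$\sum_c r(c)=\deg(h)\sum_c r(c)$. Thus $H$ is a group of automorphisms
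preserving $S$.

Assume that $H$ is infinite. Then $C=\Pj^1$ and $|S|\leq2$. Choose a coordinate
$w$ with $r:=r(\infty)>0$. The stabilizer of $\infty$ has index at most two in
$H$. Its elements $w\mapsto aw+b$ satisfy
\[
    q_\infty(aw+b)=\pm q_\infty(w)+O(1),
\]
and the leading terms give $a^{2r}=1$. Hence $H$ contains a translation
$w\mapsto w+b$ with $b\neq0$, and so $S=\{\infty\}$. For this translation the
sign above is $+$, while $q_\infty(w+b)-q_\infty(w)$ is asymptotic to a
non-zero multiple of $w^{r-1}$. Therefore $r\leq1$.

We now construct an automorphism of $\Rc$. By choosing a cyclic vector, we may
assume that the system of $\Rc$ is
\[
    Y'=AY,\qquad A=\begin{pmatrix}0&1\\ Q&0\end{pmatrix},\qquad Q\in\C(w).
\]
Since $r\leq1$, the matrix $A$ has a finite limit $A(\infty)$. Let $Y$ be a
fundamental matrix. At every point of $\C$ it has moderate growth and scalar
monodromy, so $Y^{-1}NY$ is meromorphic on $\C$ for every rational matrix $N$.
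Choose a monic polynomial $\theta$, of degree $k$ say, such that
$\theta\,Y^{-1}N_0Y$ is entire for all $N_0\in\mathfrak{sl}_2(\C)$. Set
\[
    E=\bigl\{N\in\mathfrak{sl}_2(\C(w)) :
    Y^{-1}NY\text{ is entire and }N=O(w^k)\text{ at }\infty\bigr\}.
\]
The elements of $E$ have poles of bounded order in a fixed finite set, so
$\dim_\C E<\infty$. The map $\ell\colon E\to\mathfrak{sl}_2(\C)$ given by
$\ell(N)=\lim_{w\to\infty}w^{-k}N$ is onto, because $\ell(\theta N_0)=N_0$.

The operator $D(N)=N'-[A,N]$ satisfies $Y^{-1}D(N)Y=(Y^{-1}NY)'$. It therefore
maps $E$ to itself, and
\[
    \ell\circ D=-\ad A(\infty)\circ\ell .
\]
As $\ad A(\infty)$ is not onto, neither is $D\colon E\to E$. So $D(N)=0$ for
some $N\neq0$. For a general constant $\varepsilon$, the matrix
$I+\varepsilon N$ is invertible and not scalar, and it sends solutions to
solutions. This contradicts the asymmetry of $\Rc$.
\end{proof}

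\subsection{Proof of Proposition \ref{P:curve}}
Let $T$ be an isomorphism from $\psi^*\Rc$ to $\chi^*\Rc$. Over a general fiber
of $\psi$, the foliation $\psi^*\Rc$ is given by $dz=0$. Suppose that $\chi$ is
not constant on this fiber, and restrict $T$ to a general curve in it. This
shows that $\Rc$ becomes isomorphic to $dz=0$ over a finite extension of
$\C(C)$, which contradicts asymmetry.

Since the general fiber of $\psi$ is irreducible, it follows that
$\chi=h\circ\psi$ for a non-constant morphism $h\colon C\to C$. Now both
$\psi^*\Rc$ and $\chi^*\Rc$ are given by $dz=0$ over a general fiber, so $T$ is
constant on it. Thus $T$ descends to an isomorphism $\Rc\cong h^*\Rc$. Hence
$h\in H$, and Lemma~\ref{L:H} applies. \qed

\section{Maps to polydisk Shimura modular orbifolds}\label{S:shimura}

\subsection{Conventions}\label{SS:shimura}
We follow \cite[\S9]{CS} and \cite[\S1]{LPT}. Let $F$ be a totally real number
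field and $L$ a totally imaginary quadratic extension of it. Fix an
$\Oo_L$-lattice $P\subset L^2$ and a non-degenerate skew-Hermitian form $\Phi$
on $L^2$. Let $U\subset\GL_2(L)$ be the group preserving both $P$ and $\Phi$,
and let $\Lambda$ be its image in $\PGL_2(L)$. (Nothing below changes if
$\Lambda$ is replaced by a subgroup of finite index.)

Each embedding $\sigma\colon L\to\C$ gives a faithful action of $\Lambda$ on
$\Pj^1$. This action preserves a disk when the Hermitian form
$\sqrt{-1}\,\sigma(\Phi)$ is indefinite. Taking one such $\sigma$ from each
conjugate pair, we get an action of $\Lambda$ on a polydisk $\D^n$. The
quotient $\mathfrak H=\D^n/\Lambda$ is quasi-projective and is called a
\emph{polydisk Shimura modular orbifold}. Its orbifold points are isolated,
because a non-trivial element of $\Lambda$ acts non-trivially on every factor.

Now fix an arbitrary embedding $L\subset\C$, so that
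$\Lambda\subset\PGL_2(\C)$. The horizontal foliation of $\D^n\times\Pj^1$
descends to the quotient by the diagonal action of $\Lambda$. With the
algebraic structure given by the Deligne extension, this is a
\emph{tautological Riccati foliation} in the sense of \cite{LPT}. Let $\Rc$ be
its restriction to a Zariski open set $B\subset\mathfrak H$ that contains no
orbifold point and over which the $\Pj^1$-bundle is trivial. We then say that
$(B,\Rc)$ is \emph{tautological}.

A morphism $\chi\colon W\to B$ from a quasi-projective manifold lifts to a
holomorphic map $\widetilde W\to\D^n$ on the universal cover. The lift is
equivariant for a homomorphism $\pi_1(W)\to\Lambda$, and by construction this
homomorphism is the monodromy of $\chi^*\Rc$.

\begin{prop}\label{P:shimura}
Let $(B,\Rc)$ be tautological, and let $\psi\colon X\rato B$ be a rational map
such that $\psi^*\Rc$ has Zariski dense monodromy. Then only finitely many
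rational maps $\chi\colon X\rato B$ satisfy $\chi^*\Rc\cong\psi^*\Rc$.
\end{prop}

\subsection{Equivariant maps to the disk}

\begin{lemma}\label{L:rigid}
Let $W$ be a quasi-projective manifold, and let
$u,v\colon\widetilde W\to\D$ be holomorphic maps that are equivariant for the
same homomorphism $\pi_1(W)\to\Aut(\D)$. If $u$ is not constant, then $u=v$.
\end{lemma}

\begin{proof}
Through each point where $du\neq0$ there passes an algebraic curve along which
$u$ is not constant. Pulling back to its normalization, we may assume that $W$
is a curve.

The Poincar\'e distance $\delta$ between $u$ and $v$, in curvature $-1$, is a
well-defined function on $W$. So is
\[
    \phi=\log\frac{|1-u\bar v|^2}{(1-|u|^2)(1-|v|^2)}
        =2\log\cosh\frac\delta2 ,
\]
and $0\leq\phi\leq\delta$. In a local coordinate $t$, put $a=|u'|/(1-|u|^2)$
and $b=|v'|/(1-|v|^2)$. Then
\begin{equation}\label{E:laplace}
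\begin{aligned}
    \frac{\partial^2\phi}{\partial t\,\partial\bar t}
    &=a^2+b^2-2\operatorname{Re}\frac{u'\,\overline{v'}}{(1-u\bar v)^2}\\
    &\geq a^2+b^2-2ab\,e^{-\phi}\geq(1-e^{-\phi})(a^2+b^2).
\end{aligned}
\end{equation}
In particular $\phi$ is subharmonic.

Let $\{0<|t|<1\}$ be a neighborhood of a puncture of $W$. By the Schwarz--Pick
lemma, $u$ and $v$ are $1$-Lipschitz for the Poincar\'e metric
$|dt|/(|t|\log(1/|t|))$ of this punctured disk. Integrating along radii, we get
\[
    \phi\leq\delta\leq\mathrm{const}+2\log\log(1/|t|)
    \qquad\text{for }0<|t|\leq1/e .
\]
So for every $\varepsilon>0$ the subharmonic function $\phi+\varepsilon\log|t|$
tends to $-\infty$ at the puncture. Applying the maximum principle and letting
$\varepsilon\to0$, we find that $\phi\leq\max_{|t|=1/e}\phi$ on
$\{0<|t|\leq1/e\}$.

Thus $\phi$ attains its maximum on $W$, and so it is constant. Since $a$ does
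not vanish identically, \eqref{E:laplace} gives $\phi=0$. This means that
$u=v$.
\end{proof}

\subsection{Conjugates of a dense subgroup}
We use the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Rei} in the following
form: if $R$ is an $\Oo_L$-order in the matrix algebra $M_2(L)$, then the
$R$-stable lattices in $L^2$ fall into finitely many isomorphism classes of
$R$-modules.

\begin{lemma}\label{L:cosets}
Let $\Gamma\subset\Lambda$ be a subgroup that is Zariski dense in
$\PGL_2(\C)$. Then the elements $g\in\PGL_2(\C)$ with
$g\Gamma g^{-1}\subset\Lambda$ lie in finitely many cosets $\Lambda g$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the commutator subgroup of the preimage of $\Gamma$ in $U$. Its
image $[\Gamma,\Gamma]$ is Zariski dense in $\PGL_2(\C)$, so $\Delta$ spans
$M_2(L)$ over $L$. As $\Delta$ preserves $P$, its $\Oo_L$-span $R$ is an order.

Represent an element $g$ as in the statement by a matrix. Scalars cancel in
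commutators, so $g\Delta g^{-1}\subset U$. This has three consequences.
\begin{enumerate}
    \item Conjugation by $g$ preserves $M_2(L)$. Every automorphism of this
    $L$-algebra is inner, so after rescaling we have $g\in\GL_2(L)$.
    \item The lattice $g^{-1}P$ is $R$-stable. An isomorphism between two
    $R$-stable lattices commutes with $M_2(L)$, and so is a scalar. Hence,
    after rescaling $g$ by an element of $L^*$, the lattice $g^{-1}P$ belongs
    to a finite list that does not depend on $g$.
    \item The form $\Phi(g\,\cdot,g\,\cdot)$ is $\Delta$-invariant. By Schur's
    lemma it equals $c(g)\Phi$ for a scalar $c(g)$, and $c(g)\in F^*$ because
    both forms are skew-Hermitian.
\end{enumerate}

Let $G$ be the group of all $k\in\GL_2(L)$ that satisfy $kP=P$ and multiply
$\Phi$ by some $c(k)\in F^*$. If $g$ and $g'$ give the same lattice in (2),
then $g'g^{-1}\in G$. So our matrices lie in finitely many cosets $Gg$.

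It remains to see that $\Lambda$ has finite index in the image of $G$. For
$k\in G$, the number $c(k)^2=\det k\cdot\overline{\det k}$ is a unit, so $c$ is
a homomorphism from $G$ to $\Oo_F^*$. If $c(k)=\eta^2$ with $\eta\in\Oo_F^*$,
then $\eta^{-1}k\in U$. By Dirichlet's unit theorem the squares have finite
index in $\Oo_F^*$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:shimura}}
Fix a lift of $\psi$ to $\D^n$, with monodromy $\rho$, and let
$\Gamma\subset\Lambda$ be the image of $\rho$. Shrinking the domain of $\psi$
does not change $\Gamma$, because the inclusion of a Zariski open set is
surjective on fundamental groups. Let $\nu$ be the number of cosets in
Lemma~\ref{L:cosets}. We show that among any $\nu+1$ solutions
$\chi_0,\dots,\chi_\nu$, two coincide.

Choose a dense Zariski open set $W\subset X$ on which $\psi$, the maps $\chi_i$
and the isomorphisms $\chi_i^*\Rc\cong\psi^*\Rc$ are all regular. Let
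$u_i\colon\widetilde W\to\D^n$ be a lift of $\chi_i$, with monodromy
$\rho_i\colon\pi_1(W)\to\Lambda$. The isomorphisms give
$\rho_i=g_i\rho g_i^{-1}$ for some $g_i\in\PGL_2(\C)$. In particular
$g_i\Gamma g_i^{-1}\subset\Lambda$. So there are indices $i\neq j$ and an
element $\lambda\in\Lambda$ with $g_j=\lambda g_i$. Then $u_j$ and
$\lambda\circ u_i$ are both $\rho_j$-equivariant.

Zariski density of a subgroup of $\PGL_2(L)$ does not depend on the embedding
of $L$ in $\C$. Hence the image of $\rho_j$ has no fixed point in any factor of
$\D^n$, and no coordinate of $u_j$ is constant. Lemma~\ref{L:rigid}, applied to
each coordinate, gives $u_j=\lambda\circ u_i$. Thus $\chi_j=\chi_i$. \qed

\section{Proof of Theorems \ref{THM:A} and \ref{THM:B}}\label{S:proof}

\subsection{Structure}

\begin{thm}[{\cite[Theorems D and E]{LPT}}]\label{T:structure}
Let $\F$ be a transversely projective foliation on a projective manifold $X$,
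and suppose that it is not virtually transversely additive. Then $\F$ is
defined by a pair $(\psi^*\Rc,s)$, where $\psi\colon X\rato B$ is non-constant,
$\Rc$ is a Riccati foliation over $B$, and one of the following holds.
\begin{enumerate}
    \item[(a)] The base $B$ is a smooth projective curve, and the general fiber
    of $\psi$ is irreducible.
    \item[(b)] The pair $(B,\Rc)$ is tautological, and $\psi^*\Rc$ has Zariski
    dense monodromy.
\end{enumerate}
\end{thm}

Let us match this statement with its source. Theorem D of \cite{LPT} gives $\F$
as the pull-back of a Riccati foliation over a curve, or of a tautological one.
We have written the map as $(\psi,s)$ in a trivialization near a general point
of its image. The map $\psi$ is non-constant, since otherwise $ds$ would define
$\F$. This allows us to take the Stein factorization in (a), and to remove the
orbifold points in (b).

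The density in (b) comes from Theorem E of \cite{LPT}, applied to $\psi^*\Rc$.
That theorem leaves two possibilities when the monodromy is not Zariski dense.
In the first, $\psi^*\Rc$ is given over a finite extension by $dz+\omega$ or
$dz+z\omega$ with $\omega$ closed, and then $\F$ is virtually transversely
additive. In the second, $\psi^*\Rc$ is isomorphic to a pull-back from a curve,
and we are in case (a).

\subsection{Proof of Theorem \ref{THM:B}}
Take $\psi$, $\Rc$ and $s$ from Theorem~\ref{T:structure}. By
Lemma~\ref{L:unique}(1), the foliation $\psi^*\Rc$ is asymmetric. In case (a)
it follows that $\Rc$ is asymmetric too, since $\psi^*$ embeds $\C(B)$ in
$\C(X)$.

Let $f\in\End(X,\F)$. The pair $((\psi\circ f)^*\Rc,\,s\circ f)$ defines
$f^*\F=\F$, so Lemma~\ref{L:unique}(2) gives
$(\psi\circ f)^*\Rc\cong\psi^*\Rc$. By Proposition~\ref{P:curve} in case (a),
and by Proposition~\ref{P:shimura} in case (b), there are only finitely many
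maps $\psi\circ f$. By the last assertion of Lemma~\ref{L:unique}, the map
$\psi\circ f$ determines $s\circ f$. So, with $\varphi=(\psi,s)$, there are
only finitely many maps $\varphi\circ f$.

Let $K_0\subset\C(X)$ be the function field of the image of $\varphi$, and let
$K$ be its algebraic closure in $\C(X)$, a finite extension of $K_0$. Let
$p\colon X\rato Z$ be a dominant rational map with $p^*\C(Z)=K$. Its general
fibers are irreducible. They are tangent to $\F$, because $\varphi$ is constant
on them. We have shown that the embeddings $f^*\colon\C(X)\to\C(X)$ have
finitely many restrictions to $K_0$. Each restriction has at most $[K:K_0]$
extensions to $K$. Hence there are only finitely many maps $p\circ f$. \qed

\subsection{Proof of Theorem \ref{THM:A}}
Suppose that $\F$ is not virtually transversely additive, and take $p$ from
Theorem~\ref{THM:B}. On some dense Zariski open set $X^\circ$, the foliation is
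smooth and $p$ is a submersion with connected fibers tangent to $\F$. Each of
these fibers lies in a single leaf. If $p\circ f=p\circ f'$ and $x$ is general,
then $f(x)$ and $f'(x)$ lie in the same fiber of $p|_{X^\circ}$, and hence on
the same leaf. Since there are finitely many maps $p\circ f$, the transverse
action of $\End(X,\F)$ is finite. \qed

\begin{thebibliography}{CLLPT07}

\bibitem[BC20]{BC}
Y.~Brunebarbe and B.~Cadorel,
\emph{Hyperbolicity of varieties supporting a variation of Hodge structure},
Int. Math. Res. Not. (2020), no.~6, 1601--1609.

\bibitem[BGR17]{BGR}
J.~Bell, D.~Ghioca and Z.~Reichstein,
\emph{On a dynamical version of a theorem of Rosenlicht},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 187--204.

\bibitem[BN67]{BN}
A.~Borel and R.~Narasimhan,
\emph{Uniqueness conditions for certain holomorphic mappings},
Invent. Math. \textbf{2} (1967), 247--255.

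\bibitem[Bru99]{Bru}
M.~Brunella,
\emph{Minimal models of foliated algebraic surfaces},
Bull. Soc. Math. France \textbf{127} (1999), 289--305.

\bibitem[CF03]{CF}
S.~Cantat and C.~Favre,
\emph{Sym\'etries birationnelles des surfaces feuillet\'ees},
J. Reine Angew. Math. \textbf{561} (2003), 199--235.

\bibitem[CLLPT07]{CLLPT}
D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V. Pereira and F.~Touzet,
\emph{Complex codimension one singular foliations and Godbillon--Vey
sequences}, Mosc. Math. J. \textbf{7} (2007), 21--54.

\bibitem[CS08]{CS}
K.~Corlette and C.~Simpson,
\emph{On the classification of rank-two representations of quasiprojective
fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem[Del87]{Del}
P.~Deligne,
\emph{Un th\'eor\`eme de finitude pour la monodromie},
Discrete groups in geometry and analysis, Progr. Math. \textbf{67},
Birkh\"auser, 1987, 1--19.

\bibitem[DH93]{DH}
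A.~Douady and J.~H. Hubbard,
\emph{A proof of Thurston's topological characterization of rational
functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[Fal83]{Fal}
G.~Faltings,
\emph{Arakelov's theorem for abelian varieties},
Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[FP11]{FP}
C.~Favre and J.~V. Pereira,
\emph{Foliations invariant by rational maps},
Math. Z. \textbf{268} (2011), 753--770.

\bibitem[LPRT20]{LPRT}
F.~Lo Bianco, J.~V. Pereira, E.~Rousseau and F.~Touzet,
\emph{Rational endomorphisms of codimension one holomorphic foliations},
arXiv:2007.12541.

\bibitem[LPT16]{LPT}
F.~Loray, J.~V. Pereira and F.~Touzet,
\emph{Representations of quasi-projective groups, flat connections and
transversely projective foliations},
J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308; arXiv:1402.1382.

\bibitem[LRT19]{LRT}
F.~Lo Bianco, E.~Rousseau and F.~Touzet,
\emph{Symmetries of transversely projective foliations},
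arXiv:1901.05656.

\bibitem[Rei75]{Rei}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[SS19]{SS}
R.~Sch\"afke and M.~F. Singer,
\emph{Consistent systems of linear differential and difference equations},
J. Eur. Math. Soc. \textbf{21} (2019), 2751--2792.

\bibitem[SY79]{SY}
R.~Schoen and S.-T. Yau,
\emph{Compact group actions and the topology of manifolds with nonpositive
curvature}, Topology \textbf{18} (1979), 361--380.

\bibitem[vdPS03]{vdPS}
M.~van der Put and M.~F. Singer,
\emph{Galois theory of linear differential equations},
Grundlehren Math. Wiss. \textbf{328}, Springer, 2003.

\end{thebibliography}

\end{document}
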